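\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\clup}{\mathrm{cup}_0}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The sharp cup-length criterion for pointed mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite complex of rational cup-length $c$ and let $Y$ be a nilpotent space of finite type and differential length $\dl(Y)$. A theorem of F\'elix and Tanr\'e states that the space of null-homotopic based maps from $X$ to $Y$ is a rational $H$-space if $c<\dl(Y)$. We show that this statement fails for every $c\geq 1$, and that the optimal hypothesis is $c+1<\dl(Y)$. Under this hypothesis, all components of the mapping space are rationally products of Eilenberg-MacLane spaces, whatever the category and the fundamental group of $X$. The inequality $c<\dl(Y)$ is enough when $X$ satisfies Poincar\'e duality, and we characterise all the complexes for which it is enough by means of the Toomer invariant. Finally, we prove that no inequality between an invariant of $X$ and an invariant of $Y$ is necessary and sufficient for all pairs.
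\end{abstract}

\subjclass[2020]{55P62, 55P45, 55M30, 13D02}
\keywords{Mapping spaces, Haefliger model, cup-length, Toomer invariant}

\maketitle

\section{Introduction}

Let $X$ be a finite CW-complex, not necessarily nilpotent, and let $Y$ be a nilpotent CW-complex of finite type, with rationalisation $Y_0$. We write $\cF_*(X,Y)$ for the space of based maps and $\cF_*(X,Y,f)$ for the component of a map $f$. Such a component is a rational $H$-space exactly when its rational cohomology is a free commutative graded algebra. Our purpose is to determine how far this property is governed by the cup products of $X$.

Our reference for Sullivan models is \cite{FHT01}. If $(\land V,d)$ is the minimal model of $Y$, the \emph{differential length} $\dl(Y)$ is the greatest $r\leq\infty$ such that $dV\subset\land^{\geq r}V$. The \emph{rational cup-length} $\clup(X)$ is the greatest number of classes of positive degree in $H^*(X;\Q)$ whose product is not zero.

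For $X$ formal and $\dim(X)\leq\conn(Y)$, Y.~Kotani \cite{Kot04} proved that the cohomology of $\cF_*(X,Y,*)$ is free if, and only if, $\clup(X)<\dl(Y)$. Without formality, this component is a rational $H$-space when the LS-category of $X$ is less than $\dl(Y)$, by work of Y.~F\'elix and D.~Tanr\'e \cite[Propositions 1 and 8]{FT05}. U.~Buijs and A.~Murillo \cite{BuM08} obtained the same conclusion for every component when the cone length of $X$ is less than $\dl(Y)$. Conditions of another kind, involving the Whitehead length of $Y$, can be found in \cite{BuG16}.

The main theorem of \cite{FT05} (Theorem 2) asserts that $\clup(X)<\dl(Y)$ is sufficient for every finite nilpotent $X$. \emph{This assertion is false.} Its proof uses the vanishing of products of cocycles which, under the hypothesis, are only known to be coboundaries, and their primitives give rise to Massey products. As category and cone length are not bounded in terms of cup-length, one could expect that no condition on the cup-length suffices. In fact the inequality has to be changed by exactly one unit.

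We say that $\cF_*(X,Y_0)$ \emph{splits} if it has the weak homotopy type of
$$\prod_{q\geq 0}K\Big(\bigoplus_n\Hom(V^n,\tilde H^{n-q}(X;\Q)),\,q\Big).$$
In this case all the components $\cF_*(X,Y,f)$ are rational $H$-spaces, of the same rational homotopy type. Our main result is:

\begin{theorem}\label{thm:main}
Let $X$ be a finite CW-complex and $Y$ a nilpotent CW-complex of finite type.
\begin{enumerate}
\item The space $\cF_*(X,Y_0)$ splits if $\clup(X)+1<\dl(Y)$. When $H^*(X;\Q)$ is a Poincar\'e duality algebra, it splits if $\clup(X)<\dl(Y)$.
\item If $\clup(X)\geq\dl(Y)$ and the algebra $H^*(X;\Q)$ is generated in degrees $\leq\conn(Y)$, then $H^*(\cF_*(X,Y,*);\Q)$ is not free.
\item For every $c\geq1$, there are simply connected $X$ and $Y$ with $\clup(X)=c$, $\dl(Y)=c+1$ and $\dim(X)\leq\conn(Y)$, such that $H^*(\cF_*(X,Y,*);\Q)$ is not free.
\end{enumerate}
\end{theorem}

In particular, Kotani's equivalence holds for all closed orientable manifolds, formal or not, and his bound on the dimension can be replaced by a bound on the degrees of the generators of the cohomology.

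To deal with the remaining value $\dl(Y)=\clup(X)+1$, we introduce in Definition~\ref{def:tau} a variant $\tau_0(X)$ of the rational Toomer invariant $e_0(X)$. It is the best possible substitute for the cup-length:

\begin{theorem}\label{thm:tau}
For a finite CW-complex $X$ and an integer $n\geq1$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\tau_0(X)\leq n$.
\item[(b)] $\cF_*(X,Y_0)$ splits for every nilpotent $Y$ of finite type with $\dl(Y)>n$.
\item[(c)] $H^*(\cF_*(X,Y,*);\Q)$ is free for every simply connected $Y$ of finite type with $\dl(Y)>n$, $\conn(Y)\geq\dim(X)$ and $\dim\pi_*(Y)\otimes\Q<\infty$.
\end{enumerate}
If $X$ is simply connected, they are also equivalent to:
\begin{enumerate}
\item[(d)] There is a map $X\to Z$, injective in rational homology, with $Z$ simply connected of finite rational type and $e_0(Z)\leq n$.
\end{enumerate}
\end{theorem}

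Since $\tau_0\leq e_0$, and $e_0$ is a lower bound for category and cone length, this contains the two sufficient conditions on these invariants quoted above. The first part of Theorem~\ref{thm:main} then comes from the following estimate, which is the heart of the paper.

\begin{proposition}\label{prop:cup}
Every finite CW-complex $X$ satisfies
$$\clup(X)\leq\tau_0(X)\leq\clup(X)+1.$$
If $H^*(X;\Q)$ is a Poincar\'e duality algebra, then $\tau_0(X)=\clup(X)$.
\end{proposition}

These results leave aside the individual pairs with $\dl(Y)=\tau_0(X)=\clup(X)+1$, for which we only have the test on models given in Proposition~\ref{prop:model}. We show in Theorem~\ref{thm:none} that no criterion of Kotani's form can decide them.

We prove Proposition~\ref{prop:cup} in Section~\ref{sec:toomer}, and describe the model of the mapping space in Section~\ref{sec:model}. Theorems~\ref{thm:tau} and~\ref{thm:main} are established in Sections~\ref{sec:tau} and~\ref{sec:main}. Section~\ref{sec:critical} concerns the remaining pairs.

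Throughout, $X$ and $Y$ are pointed and connected. A \emph{cdga} is a commutative differential graded $\Q$-algebra; it is \emph{connected} if $A=\Q\oplus A^+$, where $A^+=A^{\geq1}$. A \emph{model} of $X$ is a connected cdga linked to $A_{PL}(X)$ by quasi-isomorphisms. We always realise a simply connected cdga of finite type by a CW-complex with zero cellular differential, see \cite[Theorem 9.11 and \S17]{FHT01}.

\section{Cup-length and Toomer invariant}\label{sec:toomer}

For a connected cdga $B$, let $\varepsilon(B)$ be the least $n\leq\infty$ such that every cocycle in the ideal $(B^+)^{n+1}$ is a coboundary in $B$. The Toomer invariant $e_0(X)$ is the value of $\varepsilon$ on the minimal model of $X$.

\begin{definition}\label{def:tau}
The invariant $\tau_0(X)$ is the least value of $\varepsilon(B)$ over all the morphisms of connected cdga's $B\to A$ which are surjective in cohomology and whose target $A$ is a model of $X$.
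\end{definition}

In this situation, a product of $\varepsilon(B)+1$ classes of positive degree vanishes in $H(B)$, hence in $H(A)$. Therefore $\clup(X)\leq\tau_0(X)$. Identity morphisms show that $\tau_0(X)\leq e_0(X)$, and that $\tau_0(X)=\clup(X)$ if $X$ is formal.

The upper bound rests on the next lemma. Its proof adapts a classical argument on Castelnuovo-Mumford regularity, by which truncated modules and Veronese modules have linear resolutions; see \cite{EG84}, \cite{BM81}, \cite[Theorem 3.3]{Con13}, and \cite{BCR10} for related bounds on Koszul cycles.

\begin{lemma}\label{lem:E}
Let $U=U^{\geq1}$ be a finite dimensional graded vector space and let $s\geq2$. There is a connected cdga $E=(\land U\otimes\land W,d)$, with $dU=0$ and $W=\bigoplus_{i\geq1}W_i$, such that:
\begin{enumerate}
\item[(i)] for $w\in W_i$, the element $dw$ is a sum of products $u_1\cdots u_{s-1}z$, where $u_j\in U$ and $z$ is a cocycle lying in $U\otimes\land W_{<i}$;
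\item[(ii)] every cocycle in $\land^{>s}U\otimes\land W$ is the coboundary of an element of $\land^+U\otimes\land W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $R=\land U$. We call \emph{length} the word length in $U$, and we consider graded $R$-modules with a compatible grading by length, $M=\bigoplus_{j\geq0}M_{[j]}$. We write $\reg M\leq\rho$ if, for every $p$, the space $\Tor_p^R(\Q,M)$ vanishes in lengths $>p+\rho$. A free module generated in length $0$ has $\reg\leq0$. We need three other facts.
\begin{enumerate}
\item[(R1)] If $M$ is concentrated in lengths $\leq\rho$, then $\reg M\leq\rho$. Indeed, the $p$th term of the Koszul resolution of $\Q$ over $R$ is generated in length $p$.
\item[(R2)] If $0\to M'\to M\to M''\to0$ is exact, then $\reg M'\leq\max(\reg M,\reg M''+1)$, by the long exact sequence of $\Tor$.
\item[(R3)] If $\reg M\leq1$, then $M_{[j]}=\land^{j-1}U\cdot M_{[1]}$ for $j\geq1$, because $\Tor_0^R(\Q,M)=M/R^+M$.
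\end{enumerate}

We give $W$ the length $0$. We also use a lower grading, with $U$ in lower degree $0$ and $W_i$ in lower degree $i$. The component $E_i=R\otimes(\land W)_i$ is a free $R$-module generated in length $0$, and it depends only on $W_{\leq i}$. Put $Z_0=R^+$ and, once $W_{\leq i}$ is constructed, $Z_i=\ker(d\colon E_i\to E_{i-1})$ for $i\geq1$. Define $W_{i+1}$ as a copy of $(Z_i)_{[s]}$, with degrees lowered by one, and let
$$d\colon W_{i+1}\xrightarrow{\ \cong\ }(Z_i)_{[s]}$$
be the identification. As $s\geq2$, the space $W_{i+1}$ lies in positive degrees. We obtain a connected cdga $E$, whose differential is $R$-linear in the graded sense, decreases the lower degree by $1$ and increases the length by $s$.

We claim that, for every $i\geq0$,
\begin{equation}\label{eq:claim}
\reg Z_i\leq1\qquad\text{and}\qquad d(E_{i+1})=(Z_i)_{[\geq s]}.
\end{equation}
The sequence $0\to Z_0\to R\to\Q\to0$ gives $\reg Z_0\leq1$. Suppose that $\reg Z_i\leq1$. By (R3), the module $(Z_i)_{[\geq s]}$ is generated by $(Z_i)_{[s]}=dW_{i+1}$. It contains $d(E_{i+1})$, so the two are equal. The quotient $Z_i/(Z_i)_{[\geq s]}$ is concentrated in lengths $\leq s-1$. Hence (R1) and (R2) give $\reg\,(Z_i)_{[\geq s]}\leq s$. Let $M''$ be the module $(Z_i)_{[\geq s]}$ with all lengths lowered by $s$, so that $\reg M''\leq0$. The exact sequence
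$$0\longrightarrow Z_{i+1}\longrightarrow E_{i+1}\xrightarrow{\ d\ }M''\longrightarrow0$$
preserves lengths, and (R2) gives $\reg Z_{i+1}\leq1$. This proves \eqref{eq:claim}.

By (R3) we have $dW_{i+1}=\land^{s-1}U\cdot(Z_i)_{[1]}$, which is (i). The components of a cocycle, for the length and the lower degree, are cocycles. By \eqref{eq:claim}, a component of length $j>s$ is the coboundary of an element of length $j-s>0$, which is (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cup}]
Set $c=\clup(X)$. If $c=0$, take $B=\Q$. Suppose $c\geq1$, let $A$ be a model of $X$, and let $U\subset A^+$ be a space of cocycles mapping isomorphically onto $H^+(A)$. For $s\geq2$, consider the cdga $E$ of Lemma~\ref{lem:E} and its sub-cdga
$$B=\Q\oplus(\land^+U\otimes\land W).$$
Since $(B^+)^{s+1}\subset\land^{>s}U\otimes\land W$, property (ii) gives $\varepsilon(B)\leq s$.

Take first $s=c+1$. We extend the inclusion of $U$ in $A$ to a cdga morphism $f\colon E\to A$. If $f$ is defined on $\land U\otimes\land W_{<i}$ and $w$ is a basis element of $W_i$, then by (i) the element $f(dw)$ is a sum of products of $c+1$ cocycles of positive degree. It is therefore a coboundary, and we take for $f(w)$ one of its primitives. As $B$ contains $U$, the restriction of $f$ to $B$ is surjective in cohomology. Thus $\tau_0(X)\leq c+1$.

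\medskip
\textsl{Assume now that $H=H^*(X;\Q)$ satisfies Poincar\'e duality in dimension $m$.}

We may suppose that $A^{>m}=0$, after dividing $A$ by the acyclic ideal formed by $A^{>m}$ and a complement of the cocycles in $A^m$. We have $(H^+)^c\subset H^m$: otherwise duality would give a nonzero product of $c+1$ classes. Let $I\subset A^m$ be a subspace mapping isomorphically onto $(H^+)^c$. Then $dI=0$ and $I\cdot A^+=0$. If $c=1$, the sub-cdga $\Q\oplus I$ of $A$ shows that $\tau_0(X)\leq1$.

If $c\geq2$, take $s=c$. In $H(A/I)=H/(H^+)^c$, all products of $c$ classes of positive degree vanish. The previous argument thus extends the map $U\to A/I$ to a cdga morphism $E\to A/I$. Since $E$ is free, this lifts to a morphism of graded algebras $f\colon E\to A$ which is the inclusion on $U$. The map $\delta=df-fd$ takes its values in $I$, vanishes on $U$, and satisfies
$$\delta(ee')=\delta(e)f(e')+(-1)^{|e|}f(e)\delta(e').$$
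As $I\cdot A^+=0$, it vanishes on $E^+\cdot E^+$. Now $B^+\subset U\oplus E^+\cdot E^+$, so the restriction of $f$ to $B$ is a cdga morphism. It is surjective in cohomology, and $\tau_0(X)\leq c$.
\end{proof}

\begin{example}\label{ex:large}
The difference $e_0-\tau_0$ is unbounded. Let $Z$ realise $(\land(x,y,z,w),d)$, where $x$ and $y$ are cocycles of degree $3$, $dz=xy$ and $dw=xyz$. We have $d(zw^k)=xyw^k$ and $d(w^{k+1})=(k+1)xyzw^k$. Hence the classes of $xw^k$, $yw^k$, $xzw^k$, $yzw^k$, for $k\geq0$, form a basis of the reduced cohomology, and all their products vanish. The skeleton $X$ of $Z$ of dimension $|xw^k|$ has cup-length $1$. The class of $xw^k$ is not zero on $X$, so that $e_0(X)\geq k+1$. The criteria by category or cone length thus require at least $\dl(Y)\geq k+2$, whereas Theorem~\ref{thm:main} applies as soon as $\dl(Y)\geq3$.
\end{example}

\section{The reduced Haefliger model}\label{sec:model}

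We use the reduced form of Haefliger's model \cite{Hae82}, due to Brown and Szczarba \cite{BS97}; see \cite{BuG16} for its description by homotopy transfer. As we need some freedom in the choices, we give a direct construction.

Let $A$ be a model of $X$. Choose cocycles $h_1,\ldots,h_m$ representing a basis of $H^+(A)$, and denote their span by $\cH$. Let $(\land V,d)$ be a minimal Sullivan algebra, with a basis $v_1,v_2,\ldots$ of $V$ such that $dv_k\in\land^{\geq2}V_{<k}$. Let $T$ be the $\Z$-graded vector space with basis the symbols $t(h_i,v_k)$, of degree $|v_k|-|h_i|$. We write $T_{<k}$ for the span of the $t(h_i,v_j)$ with $j<k$.

\begin{definition}\label{def:model}
A \emph{reduced model} consists of a differential $D$ on $\land T$ and a cdga morphism $\varphi\colon(\land V,d)\to A\otimes(\land T,D)$ such that $Dt(h_i,v_k)\in\land^{\geq2}T_{<k}$ and
$$\varphi(v_k)=\sum_ih_i\otimes t(h_i,v_k)+\beta_k,\qquad\beta_k\in A^+\otimes\land^{\geq2}T_{<k}.$$
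\end{definition}

Reduced models exist. Suppose $D$ and $\varphi$ defined on $T_{<k}$ and $V_{<k}$. Then $\varphi(dv_k)$ is a cocycle of $A^+\otimes\land^{\geq2}T_{<k}$, and the inclusion of $\cH\otimes\land^{\geq2}T_{<k}$ in this complex is a quasi-isomorphism. So we can write
\begin{equation}\label{eq:step}
\varphi(dv_k)=\sum_i(-1)^{|h_i|}h_i\otimes\alpha_i+d\beta_k,
\end{equation}
with $\beta_k$ as required and with cocycles $\alpha_i\in\land^{\geq2}T_{<k}$. We set $Dt(h_i,v_k)=\alpha_i$. When $dv_k=0$, we take $\alpha_i=0$ and $\beta_k=0$.

Suppose that the cdga's $A$ and $\land V$ carry additional gradings, called \emph{weights}, with values in an abelian group, and that the $h_i$ and $v_k$ are homogeneous. Give $t(h_i,v_k)$ the weight $\wt(v_k)-\wt(h_i)$. By keeping in \eqref{eq:step} only the terms of weight $\wt(v_k)$, we obtain a reduced model in which $D$ and $\varphi$ preserve weights.

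A decomposable element of $\land T$ of degree $\leq1$ lies in the ideal generated by $T^{\leq0}$. This ideal is therefore stable under $D$. The quotient is a minimal Sullivan algebra, which we denote by $(\land T^{\geq1},\bar D)$.

\begin{proposition}\label{prop:model}
Let $(\land V,d)$ be the minimal model of a nilpotent CW-complex $Y$ of finite type, and let $(D,\varphi)$ be any reduced model.
\begin{enumerate}
\item If $D=0$, then $\cF_*(X,Y_0)$ splits.
\item The algebra $H^*(\cF_*(X,Y,*);\Q)$ is free if, and only if, $\bar D=0$. In this case, for any graded vector space $S=S^{\geq1}$ and any linear map $g\colon T\to S$ of degree $0$, the composite
$$\psi=(1\otimes\land g)\circ\varphi\colon(\land V,d)\to A\otimes(\land S,0)$$
is a cdga morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega_\bullet$ be the simplicial cdga of polynomial forms on the simplices. We use two known results. First, since $X$ is finite, each component of $\cF_*(X,Y)$ is nilpotent, and its map to the corresponding component of $\cF_*(X,Y_0)$ is a rationalisation \cite[Theorem II.3.11]{HMR75}. Second, the simplicial set of cdga morphisms $\land V\to A\otimes\Omega_\bullet$ is weakly equivalent to the space of free maps from $X$ to $Y_0$; see \cite{BS97} and \cite[Theorem 1.4]{Ber15}. This equivalence comes from the natural maps $A_{PL}(X)\otimes\Omega_p\to A_{PL}(X\times\Delta^p)$, so the augmentation of $A$ corresponds to the evaluation at the base point. Taking fibres, we identify $\cF_*(X,Y_0)$ with the simplicial set $F$ of the morphisms which send $V$ into $A^+\otimes\Omega_\bullet$.

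Let $P$ be the simplicial set of cdga morphisms $\gamma\colon(\land T,D)\to\Omega_\bullet$. We show that
$$\theta\colon P\to F,\qquad\theta(\gamma)=(1\otimes\gamma)\circ\varphi,$$
is a weak equivalence. It is the inverse limit of the maps $\theta_k\colon P_k\to F_k$ defined in the same way from $T_{\leq k}$ and $V_{\leq k}$, with $P_0=F_0=*$. Let $G$ and $G'$ be the simplicial groups of cocycles of degree $|v_k|$ in $A^+\otimes\Omega_\bullet$ and in $\cH\otimes\Omega_\bullet$. Write $A^+=\cH\oplus C\oplus dC$, with $d$ injective on $C$. Then $G\cong G'\oplus(C\otimes\Omega_\bullet)^{|v_k|-1}$. Each $\Omega^j_\bullet$ is contractible, so $G'\to G$ is a weak equivalence.

To extend a simplex $f$ of $F_{k-1}$ is to choose a primitive of $f(dv_k)$. The class of this cocycle in $H^+(A)$ is constant on each component of $F_{k-1}$. Thus $F_k$ is a principal $G$-fibration over the union of the components on which this class vanishes. Likewise, to extend a simplex $\gamma$ of $P_{k-1}$ is to choose in $\cH\otimes\Omega_\bullet$ a primitive of
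$$\sum_i(-1)^{|h_i|}h_i\otimes\gamma(Dt(h_i,v_k)),$$
and $P_k$ is a principal $G'$-fibration over the union of the components on which this is possible. By \eqref{eq:step}, the last cocycle is cohomologous to $\theta_{k-1}(\gamma)(dv_k)$. So the two unions of components correspond under $\theta_{k-1}$. As $\theta_k$ is $G'$-equivariant, it is a weak equivalence, by induction on $k$. Both towers consist of Kan fibrations, hence $\theta$ is a weak equivalence.

If $D=0$, then $P$ is the product, over the basis elements $t$ of $T$, of the simplicial groups of closed forms of degree $|t|$. Such a group is a $K(\Q,|t|)$ if $|t|\geq0$ and is trivial otherwise. This proves (1).

The component of the zero vertex in $P$ is equivalent to the subcomplex of the simplices $\gamma$ all of whose vertices are zero. Such a $\gamma$ vanishes on $T^{<0}$. It also vanishes on $T^0$: if $t=t(h_i,v_k)$ has degree $0$, then $d\gamma(t)=\gamma(Dt)=0$ by induction on $k$, so $\gamma(t)$ is constant, hence zero. This subcomplex is therefore the realisation of $(\land T^{\geq1},\bar D)$. This minimal algebra has finite type, so it is the minimal model of its realisation \cite[Theorem 10.1]{BG76}, and thus of $\cF_*(X,Y,*)$. If the cohomology $H$ of a minimal algebra is free, a choice of representatives for its generators shows that $(H,0)$ is a minimal model, and the differential is zero by uniqueness. The converse is clear. Finally, $g$ vanishes on $T^{\leq0}$, so $\land g$ factors through $(\land T^{\geq1},\bar D)$ and is a cdga morphism when $\bar D=0$.
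\end{proof}

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:tau}

\begin{proof}
\textsl{We begin with the implication from (a) to (b).}

Let $f\colon B\to A$ be as in Definition~\ref{def:tau}, with $\varepsilon(B)\leq n$. Choose cocycles $b_i\in B^+$ whose images $h_i=f(b_i)$ represent a basis of $H^+(A)$. We construct, by induction on $k$, a cdga morphism $\chi\colon(\land V,d)\to B\otimes(\land T,0)$ of the form
$$\chi(v_k)=\sum_ib_i\otimes t(h_i,v_k)+\beta_k,\qquad\beta_k\in B^+\otimes\land^{\geq2}T_{<k}.$$
Since $\dl(Y)>n$, the cocycle $\chi(dv_k)$ lies in $(B^+)^{n+1}\otimes\land^{\geq2}T_{<k}$. Its coefficients on a monomial basis of $\land T$ are cocycles in $(B^+)^{n+1}$, hence coboundaries of elements of $B^+$. This provides $\beta_k$ with $d\beta_k=\chi(dv_k)$. Then $D=0$ and $\varphi=(f\otimes1)\circ\chi$ form a reduced model, and Proposition~\ref{prop:model} gives (b). Clearly (b) implies (c).

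\medskip
\textsl{We now deduce (a) from (c).}

Let $A$ be the minimal model of $X$. We construct a minimal Sullivan algebra $C_n=(\land V,d)$ with weights, $V=\bigoplus_{\ell\geq1}V_{(\ell)}$. The space $V_{(1)}$ has a basis of cocycles $u_1,\ldots,u_m$, with $|u_i|=|h_i|$. For $\ell\geq2$, the differential maps $V_{(\ell)}$ isomorphically onto the space of cocycles of weight $\ell$ in $\land^{>n}V_{(<\ell)}$. Each $V_{(\ell)}$ is finite dimensional and lies in positive degrees. An element of weight $\ell$ in $\land^{>n}V$ involves only generators of weight $<\ell$. Therefore
$$dV\subset\land^{>n}V\qquad\text{and}\qquad\varepsilon(C_n)\leq n.$$

Order a basis of $V$ by increasing weights, place $A$ in weight $0$, and choose a reduced model $(D,\varphi)$ which preserves weights. We claim that $D=0$. Fix $\ell$ and an even integer $N>\dim(X)$. In $\land V_{(\leq\ell)}$ and $\land T_{(\leq\ell)}$, raise the degree of each element of weight $j$ by $Nj$. As $N$ is even, no sign is changed. The first algebra becomes the minimal model of an $N$-connected complex $Y$ which satisfies the conditions in (c). The restriction of $(D,\varphi)$ becomes a reduced model for $X$ and $Y$, whose generators all have positive degree. By (c) and Proposition~\ref{prop:model}, $D$ vanishes on $T_{(\leq\ell)}$. This proves the claim.

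We return to the original degrees. Let $\eta\colon\land T\to\Q$ be the algebra morphism which sends the generators $t(h_i,u_i)$, of degree $0$, to $1$ and all the other generators to $0$. Since $D=0$, the composite $(1\otimes\eta)\circ\varphi\colon C_n\to A$ is a cdga morphism. It sends $u_i$ to $h_i$, so it is surjective in cohomology and $\tau_0(X)\leq n$.

\medskip
\textsl{Finally, let $X$ be simply connected.}

By induction, $V_{(\ell)}$ then lies in degrees $\geq\ell+1$. Thus $C_n$ is the minimal model of a simply connected rational space $Z$ of finite rational type, with $e_0(Z)\leq n$. If (c) holds, the morphism $C_n\to A$ is realised by a map $X\to Z$ as in (d). Conversely, the morphism of minimal models induced by a map as in (d) gives (a).
\end{proof}

\begin{example}\label{ex:one}
Let $X$ be simply connected with $\clup(X)=1$. Then $\tau_0(X)=1$ if $X$ is rationally a wedge of spheres, and $\tau_0(X)=2$ otherwise. Indeed, suppose that (d) holds with $n=1$. The inequality $e_0(Z)\leq1$ means that the rational Hurewicz map of $Z$ is onto, so $Z$ is rationally a wedge of spheres. Composing $X\to Z$ with the projection on a suitable subwedge gives a rational equivalence. Thus the conclusion of \cite[Example 10]{FT05} fails, for some $Y$, for every simply connected $X$ of cup-length one which is not rationally a wedge of spheres.
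\end{example}

\begin{example}\label{ex:dim}
Let $c=\clup(X)\geq1$, and suppose that $\tilde H^*(X;\Q)$ is concentrated in the degrees $j$ with $q\leq j<(2c+1)q-1$, for some $q\geq1$. Then $\tau_0(X)=c$. Indeed, in $C_c$ all generators have degree $\geq q$, and those of weight $\geq2$ have degree $\geq(c+1)q-1$. For a generator $v$, either $dv$ lies in $\land^{>c}V_{(1)}$ or it has degree $\geq(2c+1)q-1$. In both cases there is no obstruction to extending over $v$ a morphism to $A$ which sends $u_i$ to $h_i$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Assertion (1) follows from Proposition~\ref{prop:cup} and Theorem~\ref{thm:tau}.

\medskip
\textsl{For assertion (2), set $r=\dl(Y)\leq\clup(X)$.}

As in \cite{Kot04} and \cite{FT05}, we look at the terms of lowest word length. Choose $v\in V$ such that $dv$ contains a nonzero monomial $v_{k_1}\cdots v_{k_r}$ with a coefficient $\lambda\neq0$. By the hypothesis on the generators of $H^*(X;\Q)$, there are basis cocycles $h_{i_1},\ldots,h_{i_r}$, of degrees $\leq\conn(Y)$, whose product is not a coboundary. Let $S$ have a basis $\sigma_1,\ldots,\sigma_r$, with $|\sigma_j|=|v_{k_j}|-|h_{i_j}|\geq1$. Let $g$ send $t(h_i,v_k)$ to the sum of the $\sigma_j$ such that $(i_j,k_j)=(i,k)$.

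If the cohomology of $\cF_*(X,Y,*)$ is free, Proposition~\ref{prop:model} gives a cdga morphism $\psi$ with
$$\psi(v_k)\equiv\sum_{j\,:\,k_j=k}h_{i_j}\otimes\sigma_j\pmod{A\otimes\land^{\geq2}S}.$$
The only monomial of $dv$ which contributes to the coefficient of $\sigma_1\cdots\sigma_r$ in $\psi(dv)$ is $v_{k_1}\cdots v_{k_r}$. A generator repeated in it has even degree, so the corresponding elements $h_{i_j}\otimes\sigma_j$ commute. The coefficient is therefore $\pm\lambda\mu\,h_{i_1}\cdots h_{i_r}$, where $\mu$ is the product of the factorials of the multiplicities. It is not a coboundary, which contradicts $\psi(dv)=d\psi(v)$.

\medskip
\textsl{For assertion (3), set $r=c+1$ and fix an even integer $q\geq2$.}

Consider the cdga $\land(x,y,e_0,\ldots,e_r)$, where $x$ and $y$ are cocycles of degree $q$ and $de_j=x^{r-j}y^j$. Give $x$ and $y$ the weight $1$ and the $e_j$ the weight $r$. Let $A$ be the quotient by the elements of weight $\geq2r$. Its even part is spanned by the monomials in $x,y$ of weight $<2r$. Its odd part is spanned by the products of one $e_j$ with a monomial in $x,y$ of weight $<r$. We observe that:
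\begin{itemize}
\item[--] the even cohomology is $\Q[x,y]/(x,y)^r$;
\item[--] there is no nonzero coboundary of odd degree;
\item[--] the odd cocycles lie in weights $\geq r+1$, since $d$ is injective on the span of the $e_j$.
\end{itemize}
A product of $r$ classes of positive degree vanishes: this is clear if all of them are even, and otherwise the product has weight $\geq2r$. As $[x]^{r-1}\neq0$, the cup-length is $c$. The element
$$\omega=y^{r-1}e_0-x^{r-1}e_{r-1}$$
is a nonzero odd cocycle, so it is not a coboundary. Its degree $(2c+1)q-1$ is the top degree of $H(A)$. Let $X$ be a finite simply connected complex of this dimension with model $A$.

Let $p>\dim(X)$ be even, and let $Y$ realise $(\land(v_1,\ldots,v_5),d)$, where $v_1$ and $v_2$ are cocycles of degree $p$ and
$$dv_3=v_1^r,\qquad dv_4=v_1v_2^{r-1},\qquad dv_5=v_2^{r-1}v_3-v_1^{r-1}v_4.$$
Then $\dl(Y)=c+1$ and $\conn(Y)=p-1\geq\dim(X)$.

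Suppose that the cohomology of $\cF_*(X,Y,*)$ is free. Take $x$ and $y$ among the $h_i$, and let $S=\Q\sigma$ with $|\sigma|=p-q$. Let $g$ send $t(x,v_1)$ and $t(y,v_2)$ to $\sigma$, and the other generators to $0$. We get a cdga morphism $\psi\colon\land V\to A\otimes\Q[\sigma]$ with $\psi(v_1)=x\sigma$ and $\psi(v_2)=y\sigma$. Hence
$$\psi(v_3)=e_0\sigma^r+\zeta,\qquad\psi(v_4)=e_{r-1}\sigma^r+\zeta',$$
where $\zeta$ and $\zeta'$ are cocycles of odd degree. Their coefficients in $A$ have weight $\geq r+1$, so they are annihilated by $x^{r-1}$ and $y^{r-1}$. It follows that $d\psi(v_5)=\psi(dv_5)=\omega\,\sigma^{2r-1}$. This is impossible, since $\omega$ is not a coboundary.
\end{proof}

\begin{example}
These counterexamples are minimal in two respects. The complex $X$ is $(q-1)$-connected, and Example~\ref{ex:dim} shows that its dimension cannot be lowered for the given $c$ and $q$. The model of $Y$ has three stages, and two do not suffice. Indeed, suppose that $V=V'\oplus V''$, with $dV'=0$ and $dV''\subset\land V'$, and that $\clup(X)<\dl(Y)$. The coefficients of $\varphi(dv)$ are then sums of products of at least $\dl(Y)$ cocycles $h_i$. We can thus take $\alpha_i=0$ in \eqref{eq:step}, and $\cF_*(X,Y_0)$ splits.
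\end{example}

\begin{example}
The bound on the degrees in assertion (2) cannot be raised by one. For $X=S^2\times S^2$ and $Y=S^2$, we have $\clup(X)=\dl(Y)=2$, and the cohomology of $X$ is generated in degree $\conn(Y)+1$. The model of $Y$ has generators $v_1$, $v_2$ of degrees $2$, $3$. The differential $D$ takes its values in the ideal generated by the $t(h_i,v_1)$, whose degrees are $\leq0$. So $\bar D=0$ and the cohomology of $\cF_*(X,Y,*)$ is free.
\end{example}

\section{The space $\cF_*(X,Y,*)$ when $\dl(Y)=\clup(X)+1$}\label{sec:critical}

One could still hope to recover an equivalence like Kotani's, for all pairs, by changing both invariants. The following spaces rule this out.

For $i\geq2$, let $A$ be the quotient of $\land(x,y_0,y_1,y_2)$ by $x^2$ and all the products $y_ky_l$, with $x$ and $y_0$ cocycles of degree $i$, $dy_1=xy_0$ and $dy_2=xy_1$. The cocycles $x$, $y_0$ and $\omega=xy_2$ represent a basis of $H^+(A)$. Thus $A$ is a model of a complex $X_i=(S^i\vee S^i)\cup e^{4i-2}$ of cup-length $1$.

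For $j\geq2$, let $Y_j$ realise the following minimal algebra, in which $a$ and $b_0$ are cocycles of degree $j$, $1\leq l\leq3$ and $b_{-1}=0$:
$$\begin{array}{lll}
\land(a,b_0,b_1,b_2,b_3),&db_l=ab_{l-1},&\text{if $j$ is odd,}\\[2pt]
\land(a,a',b_0,b_1,b_2,b_3),&da'=a^2,\quad db_l=ab_{l-1}-a'b_{l-2},&\text{if $j$ is even.}
\end{array}$$
In both cases $\dl(Y_j)=2$.

\begin{theorem}\label{thm:none}
For $j>4i-2$, the algebra $H^*(\cF_*(X_i,Y_j,*);\Q)$ is free if, and only if, $j-i$ is odd. Consequently, there are no invariants $\kappa$ and $\lambda$, with values in a totally ordered set, such that the freeness of $H^*(\cF_*(X,Y,*);\Q)$ is equivalent to $\kappa(X)<\lambda(Y)$ for all simply connected $X$ and $Y$ with $\dim(X)\leq\conn(Y)$.
\end{theorem}

\begin{proof}
Define weights in $\Z^2$ by
$$\wt(x)=\wt(a)=(1,0),\qquad\wt(a')=(2,0),\qquad\wt(y_l)=\wt(b_l)=(l,1).$$
We regard the weights of $A$ and of $\land V$ as lying in the two different summands of $\Z^2\oplus\Z^2$, and we choose a reduced model which preserves weights. Then, in each monomial of $Dt(h,v)$, the weights of the first arguments add up to $\wt(h)$, and those of the second arguments add up to $\wt(v)$.

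Suppose that $j-i$ is odd. The cocycles $x$, $y_0$, $\omega$ have weights $(1,0)$, $(0,1)$, $(3,1)$. As $Dt(h,v)$ is decomposable, it vanishes unless $h=\omega$. In that case each monomial has four factors, with first arguments $x,x,x,y_0$. This forces $v=b_3$, and the second arguments are $a,a,a,b_0$ in some order. Every monomial is therefore divisible by $t(x,a)^2$, which is zero because $t(x,a)$ has odd degree $j-i$. Hence $D=0$.

Suppose that $j-i$ is even and that the cohomology is free. Apply Proposition~\ref{prop:model} to the map $g$ which sends $t(x,a)$ and $t(y_0,b_0)$ to an element $\sigma$ of degree $j-i$, and the other generators to $0$. We have $\psi(a)=x\sigma$ and $\psi(b_0)=y_0\sigma$. If $v$ has weight $(k,l)$, then $\psi(v)$ is the product of $\sigma^{k+l}$ with an element of $A$ of weight $(k,l)$. So $\psi(a')=0$ and, by comparing degrees, $\psi(b_l)$ is a scalar multiple of $y_l\sigma^{l+1}$ for $l=1,2$. The relation $d\psi=\psi d$ shows that both scalars equal $1$. Then $d\psi(b_3)=\psi(db_3)=\omega\,\sigma^4$, which is impossible.

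Finally, $X_2$ and $X_3$ have dimension $\leq10$, while $Y_{11}$ and $Y_{12}$ are $10$-connected. Invariants as in the statement would satisfy
$$\kappa(X_2)<\lambda(Y_{11})\leq\kappa(X_3)<\lambda(Y_{12})\leq\kappa(X_2),$$
a contradiction.
\end{proof}

\end{document}
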